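\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{case}{Case}[section]
\newtheorem{subcase}{Subcase}[case]
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ii}{\mathfrak i}
\newcommand{\jj}{\mathfrak j}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\p}{\partial}
\newcommand{\e}{\mathrm e}
\newcommand{\sn}[1]{\langle #1\rangle}

\title{Group classification in every dimension and the most symmetric solutions of the Boiti--Leon--Pempinelli system}
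\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
All finite-dimensional subalgebras of the symmetry algebra of the (2+1)-dimensional Boiti--Leon--Pempinelli system are classified locally, up to point symmetries. They form twenty series, and a complete set of invariants decides when two of them are equivalent. Exhaustive lists were previously available in dimensions one and two. The infinite-dimensional subalgebras defined by differential equations are also described. We then prove that a solution has at most four independent Lie symmetries unless $u_y=v_x=0$, and we find all solutions with three or four. Up to equivalence these are six rational solutions or families. A question of Maltseva and Popovych on megaideals is answered as a consequence.
\end{abstract}

\noindent\textbf{\textit{2020 MSC:}} 35B06, 17B66, 17B56, 35C05.

\section{Introduction}

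A list of the invariant solutions of a differential equation can only be as complete as the list of subalgebras from which it is derived. When the symmetry algebra contains arbitrary functions, subalgebras are usually classified one dimension at a time, and the work stops at a low dimension. This has been the situation for the Boiti--Leon--Pempinelli (BLP) system \cite{BLP}
\begin{equation}\label{blp}
u_{ty}=(u^2-u_x)_{xy}+2v_{xxx},\qquad v_t=v_{xx}+2uv_x .
\end{equation}
Paquin and Winternitz \cite{PW} carried out Lie reductions of an equivalent form of \eqref{blp}. In Refs.~\cite{ZH,SR}, optimal systems were sought inside proper subalgebras of the symmetry algebra. Singh \cite{Singh} retained all the arbitrary functions and proposed lists of one, two and three-dimensional subalgebras, with reductions for the first two. These lists are not exhaustive (Remark~\ref{r:singh}). The strongest results that we know are due to Maltseva and Popovych \cite{MP}. They found the point-symmetry pseudogroup, classified the subalgebras of dimensions one and two, and solved the essential reductions to ordinary differential equations in terms of Painlev\'e, elliptic and elementary functions.

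In this work the restriction on the dimension is removed. Theorems~\ref{t:forms} and~\ref{t:equiv} give normal forms and an equivalence criterion for all finite-dimensional subalgebras. Theorem~\ref{t:inf} reduces the infinite-dimensional subalgebras defined by differential equations to these. Theorem~\ref{t:sol} lists every solution with at least three independent symmetries.

We use two results of \cite[Section~2]{MP}. First, the maximal Lie invariance algebra $\fg$ of \eqref{blp} is spanned by
\begin{equation}\label{gen}
\begin{aligned}
D(f)&=f\p_t+\tfrac12f'x\p_x-\left(\tfrac12f'u+\tfrac14f''x\right)\p_u,&\qquad S(\alpha)&=\alpha\p_y-\alpha'v\p_v,\\
P(g)&=g\p_x-\tfrac12g'\p_u,& Z(\beta)&=\beta\p_v,
\end{aligned}
\end{equation}
where $f,g$ are arbitrary functions of $t$ and $\alpha,\beta$ are arbitrary functions of $y$. The nonzero commutators are
\begin{equation}\label{comm}
\begin{aligned}
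{}[D(f),D(\tilde f)]&=D(f\tilde f'-f'\tilde f),&\qquad [D(f),P(g)]&=P(fg'-\tfrac12f'g),\\
[S(\alpha),S(\tilde\alpha)]&=S(\alpha\tilde\alpha'-\alpha'\tilde\alpha),& [S(\alpha),Z(\beta)]&=Z((\alpha\beta)').
\end{aligned}
\end{equation}
Second, the point-symmetry pseudogroup $G$ consists of the \emph{reparametrizations}
\begin{equation}\label{rep}
\tilde t=T(t),\quad \tilde x=\varepsilon\sqrt{T'}\,x,\quad \tilde y=Y(y),\quad
\tilde u=\frac{\varepsilon}{\sqrt{T'}}\Big(u-\frac{T''}{4T'}x\Big),\quad \tilde v=\frac v{Y'},
\end{equation}
with $T'>0$, $Y'\neq0$ and $\varepsilon=\pm1$, composed with the \emph{shifts}
\begin{equation}\label{shift}
\tilde x=x+X(t),\qquad \tilde u=u-\tfrac12X'(t),\qquad \tilde v=v+V(y).
\end{equation}

Let $\cD,\cP,\cS,\cZ$ be the spaces of all fields $D,P,S,Z$, respectively. Then $\fg$ is the direct sum of the ideals $\ii_1=\cD+\cP$ and $\ii_2=\cS+\cZ$, and $\fr=\cP\oplus\cZ$ is an abelian ideal.

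\begin{rem}\label{r:singh}
The generators of Ref.~\cite{Singh} are $X_1=D(4f_1)$, $X_2=P(2f_2)$, $X_3=S(h_1)$ and $X_4=Z(h_2)$. They are treated there as a basis of a four-dimensional solvable algebra, so the left column of \eqref{comm} is lost. In particular, every three-dimensional subalgebra listed there meets $\fr$. Hence none of $\cH_1,\dots,\cH_8$ in \eqref{list0} below occurs in that list.
\end{rem}

\begin{rem}\label{r:local}
As usual in this subject, the classification is local. Functions are real analytic, and $(t,y)$ ranges over a rectangle $I\times J$ which may be shrunk. Two subalgebras, or two solutions, are called \emph{equivalent} if an element of $G$ maps a restriction of one onto a restriction of the other. We do not classify germs at singular points, such as $\sn{D(t^3)}$ at $t=0$. The proof of Theorem~\ref{t:forms} also applies to smooth functions, where restriction may lower the dimension.
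\end{rem}

\section{Group classifications in arbitrary dimension}

We follow the general scheme of Patera, Winternitz and Zassenhaus \cite{PWZ}, which uses Goursat's lemma for direct sums and cocycles for semidirect sums. For $\fg$, all the submodules and cocycles can be found without fixing the dimension.

\subsection{Adjoint action and its invariants}

The shift \eqref{shift} acts on $\fg$ by $Q\mapsto Q+[Q,R]$, where $R=P(X)+Z(V)$. The reparametrization \eqref{rep} preserves each of $\cD,\cP,\cS,\cZ$ and acts by
\begin{equation}\label{ad}
\tilde f(T)=T'f,\qquad \tilde g(T)=\varepsilon\sqrt{T'}\,g,\qquad \tilde\alpha(Y)=Y'\alpha,\qquad \tilde\beta(Y)=\beta/Y'.
\end{equation}
Put $D_k=D(t^k)$, $P_k=P(t^k)$, $S_k=S(y^k)$ and $Z_k=Z(y^k)$. Then $D_0$ and $S_0$ act on the parameter functions as $\p_t$ and $\p_y$, and
\begin{equation}\label{wt}
\begin{aligned}
{}[D_1,P_k]&=(k-\tfrac12)P_k,&\qquad [D_2,P_k]&=(k-1)P_{k+1},\\
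[S_1,Z_k]&=(k+1)Z_k,& [S_2,Z_k]&=(k+2)Z_{k+1}.
\end{aligned}
\end{equation}
For monic real polynomials $p(z)$, $q(z)$, possibly equal to $1$, define
\[
\cP[p]=\{P(g):p(\p_t)g=0\},\qquad \cZ[q]=\{Z(\beta):q(\p_y)\beta=0\},
\]
and write $\cP_m=\cP[z^m]$, $\cZ_n=\cZ[z^n]$ for $m,n\ge0$. For real $r$ let $\hat P_r=P(t^k\e^{rt})$, where $k\geq0$ is the multiplicity of $r$ as a root of $p$. Define $\hat Z_r$ from $q$ in the same way. Since $\cP[(z-r)p]=\cP[p]\oplus\sn{\hat P_r}$, we have the following fact, and its analogue for $\cZ$:
\begin{equation}\label{eig}
\text{the $r$-eigenspace of $D_0$ in $\cP/\cP[p]$ is spanned by $\hat P_r$.}
\end{equation}

Let $\fs\subset\fg$ be a finite-dimensional subalgebra. We attach to it the following spaces.
\begin{itemize}
\item $\fa$ is the projection of $\fs$ to $\cD\oplus\cS$ along $\fr$. Its projections to $\cD$ and $\cS$ are $\fa_1$ and $\fa_2$, and $\fk_1=\fa\cap\cD$, $\fk_2=\fa\cap\cS$.
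\item $\fn=\fs\cap\fr$. Its projections to $\cP$ and $\cZ$ are $U$ and $W$, and $U_0=\fn\cap\cP$, $W_0=\fn\cap\cZ$.
\end{itemize}
The spaces $\fn,U,W,U_0,W_0$ are $\fa$-modules, and the natural maps give isomorphisms
\begin{equation}\label{M}
U/U_0\cong M\cong W/W_0,\qquad M:=(U\oplus W)/\fn .
\end{equation}
We have $\fs=\{A+\omega(A):A\in\fa\}+\fn$ for a linear map $\omega\colon\fa\to\fr/\fn$. Closure of $\fs$ under the bracket is the cocycle condition
\begin{equation}\label{coc}
\omega([A,B])=[A,\omega(B)]-[B,\omega(A)].
\end{equation}
A shift preserves $\fa$ and $\fn$ and adds to $\omega$ the coboundary $A\mapsto[A,R]$.

\begin{lem}\label{l:a}
After a reparametrization, $\fa_1=\sn{D_0,\dots,D_{i-1}}$ and $\fa_2=\sn{S_0,\dots,S_{j-1}}$ with $0\le i,j\le3$, and $\fa$ is either $\fa_1\oplus\fa_2$ or one of
\begin{equation}\label{linked}
\begin{aligned}
&\sn{D_0+S_0},\quad \sn{D_0,D_1+S_0},\quad \sn{S_0,S_1+\sigma D_0},\quad \sn{D_0,S_0,D_1+\kappa S_1},\\
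&\sn{D_0+S_0,D_1+S_1},\quad \sn{D_0+S_0,D_1+S_1,D_2+S_2},\qquad \sigma=\pm1,\quad\kappa\ne0.
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
Lie's theorem \cite[Chapter~2]{Olver} concerns a finite-dimensional algebra of vector fields on the line, near a point where one of its fields is nonzero. It states that in a suitable coordinate the algebra is spanned by the first one, two or three of $\p_t,t\p_t,t^2\p_t$. These spans are stable under $t\mapsto-t$, so we can keep $T'>0$. This normalizes $\fa_1$ and $\fa_2$.

By Goursat's lemma, $\fa$ consists of the pairs which agree under an isomorphism $\fa_1/\fk_1\cong\fa_2/\fk_2$. If this quotient is zero, then $\fa=\fa_1\oplus\fa_2$. If it has dimension one, then $i,j\in\{1,2\}$, and $\fa$ is spanned by the derived algebras of $\fa_1,\fa_2$ and an element $D_{i-1}+\kappa S_{j-1}$ with $\kappa\neq0$. For $j=1$ a scaling of $y$ gives $\kappa=1$. For $(i,j)=(1,2)$ a positive scaling of $t$ gives $\kappa=\pm1$. If the quotient has dimension two, then $\fa=\sn{D_0+cS_0,D_1+S_1+dS_0}$ with $c\ne0$, and we take $Y=(y+d)/c$. If it has dimension three, then $\fa$ is the graph of an automorphism of $\mathfrak{sl}(2,\mathbb R)$. Every such automorphism is induced by a fractional linear $Y$.
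\end{proof}

From now on $\fa$ has one of these forms.

\begin{lem}\label{l:one}
\textup{(a)} The finite-dimensional $\fa_1$-submodules of $\cP$ are the spaces $\cP[p]$ for $i=1$, the spaces $\cP_m$ for $i=2$, and $0,\cP_2$ for $i=3$. The finite-dimensional $\fa_2$-submodules of $\cZ$ are the spaces $\cZ[q]$ for $j=1$, the spaces $\cZ_n$ for $j=2$, and $0$ for $j=3$.

\textup{(b)} For such submodules $E\subset\cP$ and $F\subset\cZ$, every cocycle $\fa_1\to\cP/E$ is a coboundary, and so is every cocycle $\fa_2\to\cZ/F$ when $j\le2$. When $j=3$, every cocycle $\fa_2\to\cZ$ is cohomologous to $S(\alpha)\mapsto\frac\nu2Z(\alpha'')$ for exactly one $\nu\in\mathbb R$.
\end{lem}

\begin{proof}
(a) A $d$-dimensional space invariant under $\p_t$ is killed by its characteristic polynomial $p$. It equals $\cP[p]$, which also has dimension $d$. If $D_1$ acts as well, then $[D_0,D_1]=D_0$ makes $D_0$ nilpotent, so $p=z^m$. The statement for $i=3$ follows from \eqref{wt}. The same argument applies to $\cZ$.

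(b) Since $\p_t$ is surjective, a coboundary makes $\omega(D_0)=0$. For $i\geq2$ we have $E=\cP_m$, and \eqref{coc} gives $[D_0,\omega(D_1)]=0$. Thus $\omega(D_1)\in\sn{P_m}$. The coboundary of $P_m$ vanishes on $D_0$ and equals $(m-\frac12)P_m\neq0$ on $D_1$, so we can also make $\omega(D_1)=0$. For $i=3$, the pair $D_0,D_2$ then gives $\omega(D_2)=cP_m$. The pair $D_1,D_2$ gives $c=(m-\frac12)c$, hence $c=0$.

For $\cZ$ the number $m-\frac12$ is replaced by $n+1$. When $j=3$ we have $n=0$, so the last equation is an identity and $\omega(S_2)=\nu Z_0$ is free. Finally, $\nu$ is unique, because no nonzero element of $\cZ$ commutes with both $S_0$ and $S_1$.
\end{proof}

The map $\alpha\mapsto\alpha''$ is a classical cocycle of the algebra of vector fields on the line \cite{Fuks}.

We now extract the part of $\omega$ that shifts cannot change. Define
\[
\theta_1\colon\fk_1\to\cZ/W,\qquad \theta_2\colon\fk_2\to\cP/U
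\]
as the $\cZ$-component of $\omega|_{\fk_1}$ and the $\cP$-component of $\omega|_{\fk_2}$. Since $[\fk_1,\cZ]=[\fk_2,\cP]=0$, these maps are invariant under shifts. By \eqref{coc},
\begin{align}
&\theta_l([A,K])=[A,\theta_l(K)],&&A\in\fa,\ K\in\fk_l,\ l=1,2,\label{th1}\\
&[K_1,\theta_2(K_2)]-[K_2,\theta_1(K_1)]\in\fn,&&K_1\in\fk_1,\ K_2\in\fk_2.\label{th2}
\end{align}
The second expression is well defined modulo $\fn$, because $[\fk_1,U]=[\fk_1,\fn]$ and $[\fk_2,W]=[\fk_2,\fn]$.

If $j=3$, then $W=0$ and $\theta_1=0$, by Lemma~\ref{l:one}(a) and \eqref{th1}. The $\cZ$-component of $\omega$ is then a cocycle of $\fa/\fk_1=\fa_2$, and Lemma~\ref{l:one}(b) attaches a number $\nu$ to $\fs$.

\begin{lem}\label{l:rigid}
Two finite-dimensional subalgebras are related by a shift if and only if they have the same $\fa$, $\fn$, $\theta_1$, $\theta_2$ and, when $j=3$, the same $\nu$.
\end{lem}

\begin{proof}
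Necessity has been shown. Conversely, let $\omega$ be the difference of the two cocycles. Its component in $\cP/U$ vanishes on $\fk_2$, so it is a cocycle of $\fa_1$. Its component in $\cZ/W$ is likewise a cocycle of $\fa_2$. Both are coboundaries by Lemma~\ref{l:one}(b). After a shift, $\omega$ therefore takes values in $M$. We may assume $M\ne0$. Then $W\neq0$, so $j\le2$.

Suppose that a cocycle with values in $M$ vanishes on $\fk_2$. By \eqref{M} it comes from a cocycle $\fa_1\to U/U_0\subset\cP/U_0$. The latter is a coboundary in $\cP/U_0$, so its image is a coboundary in $\fr/\fn$. The same holds for a cocycle vanishing on $\fk_1$, using $\cZ/W_0$. This settles the cases $\fk_1=0$ and $\fk_2=0$.

Let both $\fk_1$ and $\fk_2$ be nonzero. They act trivially on $M$ by \eqref{M}. If $D_1\in\fa$, it acts invertibly on $U$ by \eqref{wt}, which contradicts $M\neq0$. In the same way $S_1\notin\fa$. Hence $\fa$ is $\sn{D_0,S_0}$ or $\sn{D_0,S_0,H}$, where $H=D_1+\kappa S_1$. Let $\omega'$ agree with $\omega$ on $D_0$ and vanish on the other basis elements. The only condition \eqref{coc} on $\omega'$ that is not automatic is $\omega'(D_0)=-[H,\omega'(D_0)]$, and it holds because it holds for $\omega$. Thus $\omega'$ is a cocycle vanishing on $\fk_2$, and $\omega-\omega'$ is a cocycle vanishing on $\fk_1$. Both are coboundaries in $\fr/\fn$.
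\end{proof}

\subsection{Subalgebras of any finite dimension}

Every entry of Table~\ref{tab} is closed under the bracket, by \eqref{comm}, \eqref{wt} and \eqref{eig}. By Lemma~\ref{l:rigid}, the table is exhaustive once it realizes every possible $(\fa,\fn,\theta_1,\theta_2,\nu)$. The number $\nu$ is free in all rows with $j=3$. We check the other data in five cases, and each case starts from the following observation.

If $D_0\in\fa$, it acts trivially on $M$, so $\dim M\le1$ by \eqref{eig}. The same is true if $S_0\in\fa$. In either situation $\fn$ is $U_0\oplus W_0$, with at most one further \emph{mixed} generator. The two components of a mixed generator are eigenvectors of $\fa$ modulo $U_0$ and $W_0$, with the same eigenvalues.

\begin{table}[!ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.4}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{r|l|c|c|l}
\hline\hline
&Generators added to $U_0\oplus W_0$&$U_0$&$W_0$&Conditions\\
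\hline\hline
1&\multicolumn{4}{l}{any finite-dimensional subspace of $\fr$}\\
2&$D_0+Z(\beta),\ \{\hat P_0+Z(\gamma)\}$&$\cP[p]$&any&$Z(\gamma)\notin W_0$\\
3&$S_0+P(g),\ \{\hat Z_0+P(h)\}$&any&$\cZ[q]$&$P(h)\notin U_0$\\
4&$D_0,\ D_1+Z(\beta)$&$\cP_m$&any&\\
5&$S_0,\ S_1+P(g)$&any&$\cZ_n$&\\
6&$D_0,\ D_1,\ D_2$&$0,\ \cP_2$&any&\\
7&$S_0,\ S_1,\ S_2+\nu Z_0$&any&$0$&\\
8&$D_0+a\hat Z_0,\ S_0+b\hat P_0$&$\cP[p]$&$\cZ[q]$&\\
9&$D_0-\frac{bc}{n+1}Z_{n+1},\ S_0+\frac b{m+1}P_{m+1},\ P_m+cZ_n$&$\cP[p]$&$\cZ[q]$&$P_m=\hat P_0,\ Z_n=\hat Z_0$\\
10&$D_0,\ D_1+a\hat Z_0,\ S_0$&$\cP_m$&$\cZ[q]$&\\
11&$D_0,\ S_0,\ S_1+b\hat P_0$&$\cP[p]$&$\cZ_n$&\\
12&first $i$ of $D_0,D_1,D_2$; first $j$ of $S_0,S_1,S_2+\nu Z_0$&\multicolumn{2}{c|}{Lemma~\ref{l:one}(a)}&$i+j\ge4$\\
\hline
13&\multicolumn{4}{l}{$\sn{D_0+S_0}+\fn(p,q,\ell)$, with $\fn(p,q,\ell)$ given by \eqref{npq}}\\
14&$D_0+a\hat Z_{-1},\ D_1+S_0,\ \{P_m+c\hat Z_{m-1/2}\}$&$\cP_m$&$\cZ[q]$&\\
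15&$S_0+b\hat P_{-\sigma},\ S_1+\sigma D_0,\ \{Z_n+c\hat P_{\sigma(n+1)}\}$&$\cP[p]$&$\cZ_n$&\\
16&$D_0+aZ_n,\ S_0+bP_m,\ D_1+\kappa S_1$&$\cP_m$&$\cZ_n$&equations \eqref{res}\\
17&$D_0,\ S_0,\ D_1+\kappa S_1,\ P_m+cZ_n$&$\cP_m$&$\cZ_n$&$\kappa(n+1)=m-\frac12$\\
18&$D_0-bcZ_1,\ S_0+bP_1,\ D_1-\frac12S_1,\ P_0+cZ_0$&$0$&$0$&$b\ne0$\\
19&$D_0+S_0,\ D_1+S_1$&$\cP_m$&$\cZ_n$&\\
20&$D_0+S_0,\ D_1+S_1,\ D_2+S_2+\nu Z_0$&$0,\ \cP_2$&$0$&\\
\hline\hline
\end{tabular}
\caption{Finite-dimensional subalgebras of $\fg$. Here $a,b,\nu\in\mathbb R$, $c\ne0$, $\kappa\neq0$ and $\sigma=\pm1$, while $\beta,\gamma,g,h$ are arbitrary functions. A generator in braces may be included or omitted. ``Any'' means any finite-dimensional subspace of $\cP$ or $\cZ$, respectively.}
\label{tab}
\end{table}

\begin{case}
$\fa=\fa_1\oplus\fa_2$. The value $\fa=0$ gives row~1. Let $\fa\neq0$. As in the proof of Lemma~\ref{l:rigid}, $M=0$ if $i\geq2$ or $j\geq2$. For $(i,j)=(1,0)$, $(0,1)$ and $(1,1)$, a mixed generator has the form $\hat P_0+Z(\gamma)$, $\hat Z_0+P(h)$ and $\hat P_0+c\hat Z_0$, respectively.

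By \eqref{th1}, $\theta_1$ vanishes on $[\fa_1,\fa_1]$ and its values are killed by $\fa_2$. So $\theta_1=0$ for $i=3$, and for $i=1,2$ it is determined by its value on $D_{i-1}$. That value is arbitrary for $j=0$ and a multiple of $\hat Z_0$, formed relative to $W$, for $j=1$. It is zero for $j\geq2$, by \eqref{wt}. The symmetric statements hold for $\theta_2$. This gives rows 2--8 and 10--12.

There remains $(i,j)=(1,1)$ with a mixed generator $P_m+cZ_n$. Here $\theta_1(D_0)=\frac a{n+1}Z_{n+1}$ and $\theta_2(S_0)=\frac b{m+1}P_{m+1}$ for some $a,b$. Condition \eqref{th2} reads $bP_m-aZ_n\in\fn$. Hence $a=-bc$, which is row~9.
\end{case}

\begin{case}
$\fa=\sn{D_0+S_0}$. Here $\fk_1=\fk_2=0$. Write $U=\cP[p]$ and $W_0=\cZ[q]$. All functions in $U$ and $W$ are exponential polynomials, so we may regard them as functions of one common variable. For $P(g)+Z(\beta)\in\fn$, the function $q(\p)\beta$ depends only on $g$. The resulting linear map commutes with $\p$, so it sends $\ker p(\p)$ into itself. As $\p$ is cyclic on this kernel, the map equals $\ell(\p)$ for a unique polynomial $\ell$ modulo $p$. Therefore $\fn$ lies in
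\begin{equation}\label{npq}
\fn(p,q,\ell)=\{P(g)+Z(\beta):\ p(\p)g=0,\ \ q(\p)\beta=\ell(\p)g\}.
\end{equation}
Both spaces have dimension $\deg p+\deg q$, so they coincide. This is row~13.
\end{case}

\begin{case}
$\fa=\sn{D_0,D_1+S_0}$ or $\sn{S_0,S_1+\sigma D_0}$. For the first algebra, $U_0=\cP_m$ and $W_0=\cZ[q]$. The element $D_1+S_0$ has eigenvalue $m-\frac12$ on $P_m$, so a mixed generator is $P_m+c\hat Z_{m-1/2}$. We have $\fk_2=0$, and \eqref{th1} says that $\theta_1(D_0)$ lies in the $(-1)$-eigenspace of $S_0$. Since $m-\frac12\neq-1$, the element $\hat Z_{-1}$ is the same relative to $W$ and to $W_0$. This gives row~14. The second algebra gives row~15 in the same way, with $n+1$ in place of $m-\frac12$ and $\sigma D_0$ in place of $S_0$.
\end{case}

\begin{case}
$\fa=\sn{D_0,S_0,D_1+\kappa S_1}$. Here $U_0=\cP_m$ and $W_0=\cZ_n$. Suppose first that $M=0$. Taking $A=S_0$ and $A=D_0$ in \eqref{th1} gives $\theta_1(D_0)=aZ_n$ and $\theta_2(S_0)=bP_m$. Taking $A=D_1+\kappa S_1$ gives
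\begin{equation}\label{res}
a\,\big(\kappa(n+1)+1\big)=0,\qquad b\,\big(\kappa+m-\tfrac12\big)=0 .
\end{equation}
This is row~16.

A mixed generator $P_m+cZ_n$ requires $\kappa(n+1)=m-\frac12$. In its presence, $\theta_1$ and $\theta_2$ have the form found for row~9. The value $b=0$ gives row~17. If $b\ne0$, then \eqref{res}, with $m+1,n+1$ in place of $m,n$, gives $\kappa=-1/(n+2)=-(m+\frac12)$. This forces $m=n=0$ and $\kappa=-\frac12$, which is row~18.
\end{case}

\begin{case}
$\fa$ is one of the last two algebras in \eqref{linked}. Here $\fk_1=\fk_2=0$. The eigenvalues of $D_1+S_1$ lie in $\mathbb Z+\frac12$ on $U$ and in $\mathbb Z$ on $W$. Hence $M=0$, and Lemma~\ref{l:one} gives rows 19 and~20.
\end{case}

The five cases cover Lemma~\ref{l:a} and prove the following theorem.

\begin{thm}\label{t:forms}
Every finite-dimensional subalgebra of $\fg$ is equivalent to a subalgebra in Table~\ref{tab}.
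\end{thm}

In particular, arbitrary functions survive only when $\fa_1=0$ or $\fa_2=0$. In a given dimension, all other normal forms depend on finitely many constants. The next theorem determines the coincidences within the table.

\begin{thm}\label{t:equiv}
Two subalgebras in Table~\ref{tab} are equivalent if and only if they lie in the same row, have the same $\nu$ where it occurs, and a reparametrization carries $(\fa,\fn,\theta_1,\theta_2)$ of one to the data of the other. The numbers $i,j,m,n,\kappa,\sigma$ are invariants.

The function $T$ is arbitrary if $i=0$, and $Y$ is arbitrary if $j=0$. They then act by \eqref{ad}. Otherwise it suffices to take $T=\lambda(t-t_0)$ with $\lambda>0$, and $Y=\mu(y-y_0)$ with $\mu\neq0$. These are subject to $\lambda=\mu$ in row~13, $\mu=1$ in row~14, $\lambda=1$ in row~15, and $T=Y$ in rows 19 and~20. They divide the roots of $p$ by $\lambda$ and those of $q$ by $\mu$, and they act on the data by
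\begin{equation}\label{resid}
\begin{aligned}
&D_0\mapsto\lambda D_0,&\quad&D_1\mapsto D_1+\lambda t_0D_0,&\quad&\hat P_r\mapsto\varepsilon\lambda^{1/2-k}\e^{rt_0}\hat P_{r/\lambda},\\
&S_0\mapsto\mu S_0,&&S_1\mapsto S_1+\mu y_0S_0,&&\hat Z_r\mapsto\mu^{-1-k}\e^{ry_0}\hat Z_{r/\mu}.
\end{aligned}
\end{equation}
Here $k$ is the multiplicity of $r$, and the last column holds modulo the images of $\cP[p]$ and $\cZ[q]$. In row~13, $\ell(z)$ becomes $\varepsilon\lambda^{-\deg q-3/2}\e^{\lambda(y_0-t_0)z}\ell(\lambda z)$, reduced modulo $p(\lambda z)$.
\end{thm}

\begin{proof}
An element of $G$ is a reparametrization followed by a shift. A reparametrization preserves $\cD,\cP,\cS,\cZ$, so it transports $\fa,\fn,\theta_1,\theta_2$. It also preserves $\nu$. Indeed, \eqref{ad} gives
\[
Y'\,\tilde\alpha''(Y)=\alpha''+(\alpha Y''/Y')',
\]
and the last term is the coboundary of $Z(Y''/Y')$. The criterion now follows from Lemma~\ref{l:rigid}. Different rows are distinguished by $i$, $j$, $\dim\fa$, $\dim M$ and, for rows 17 and~18, the vanishing of $\theta_2$.

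If $i=1$ or $2$, then $T$ preserves the line $\sn{D_0}$, which is $\fa_1$ or its derived algebra. So $T$ is affine. If $i=3$, then $T$ is fractional linear. In rows 6 and~12 it then changes no parameter, because it preserves $\cP_2$ and $\theta_1=\theta_2=0$. Row~20 contains only the invariants $\nu$ and $\dim\fn$. The same reasoning applies to $Y$.

Substituting affine $T$ and $Y$ into \eqref{ad} and \eqref{npq} gives the stated formulas. The restrictions on $T,Y$ and the invariance of $\kappa,\sigma$ follow by applying \eqref{resid} to \eqref{linked}.
\end{proof}

\begin{rem}
One subalgebra can have different normal forms on different rectangles. For instance, $Y=-\ln|y|$ takes $\sn{D_0+Z_0,D_1-S_1}$ to row~14 with $a=-\operatorname{sgn}y$. Lists written in other coordinates may therefore merge some of our signs.
\end{rem}

\subsection{Three-dimensional optimal system}

We select the three-dimensional entries of Table~\ref{tab} and normalize their parameters by \eqref{ad} and \eqref{resid}. Below, $\delta,\delta'\in\{0,1\}$, $\eta\in\{0,\pm1\}$ and $r\in\mathbb R$.

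The subalgebras with $\fn=0$ come from rows 6, 7, 20, 10, 11 and~16. In row~16 we have $m=n=0$, so \eqref{res} allows $a\ne0$ only for $\kappa=-1$, and $b\neq0$ only for $\kappa=\frac12$. Thus:
\begin{equation}\label{list0}
\begin{aligned}
&\cH_1=\sn{D_0,D_1,D_2},&\quad&\cH_2=\sn{S_0,S_1,S_2+\nu Z_0},\\
&\cH_3=\sn{D_0+S_0,D_1+S_1,D_2+S_2+\nu Z_0},&&\cH_4=\sn{D_0,D_1+\delta Z_0,S_0},\\
&\cH_5=\sn{D_0,S_0,S_1+\delta P_0},&&\cH_6=\sn{D_0,S_0,D_1+\kappa S_1},\\
&\cH_7=\sn{D_0+Z_0,S_0,D_1-S_1},&&\cH_8=\sn{D_0,S_0-P_0,D_1+\tfrac12S_1}.
\end{aligned}
\end{equation}
The subalgebras with $\dim\fn=1$ come from rows 4, 5, 8, 9, 14, 15 and~19:
\begin{align*}
&\cH_9=\sn{D_0,D_1+\delta Z_0,P_0},\qquad \cH_{10}=\sn{D_0,D_1+Z(\beta),Z_0},\\
&\cH_{11}=\sn{S_0,S_1+\delta P_0,Z_0},\qquad \cH_{12}=\sn{S_0,S_1+P(g),P_0},\\
&\cH_{13}=\sn{D_0+\delta Z_0,S_0+\delta'P_1,P_0},\qquad \cH_{14}=\sn{D_0+\eta Z_1,S_0+\delta P_0,Z_0},\\
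&\cH_{15}=\sn{D_0+aZ_0,S_0+bP_0,P(\e^{\sigma t})},\quad (a,b)=(0,\delta),\ \text{or}\ a=1,\ b\ge0,\\
&\cH_{16}=\sn{D_0+aZ_0,S_0+bP_0,Z(\e^{y})},\quad (a,b)=(\eta,0),\ \text{or}\ b=1,\\
&\cH_{17}=\sn{D_0-bZ_1,S_0+bP_1,P_0+Z_0},\\
&\cH_{18}=\sn{D_0+aZ(\e^{-y}),D_1+S_0,P_0+\delta Z(\e^{-y/2})},\quad a=\eta\ \text{if}\ \delta=0,\\
&\cH_{19}=\sn{D_0+\eta\hat Z_{-1},D_1+S_0,Z(\e^{ry})},\quad q=z-r,\\
&\cH_{20}=\sn{S_0+bP(\e^{-\sigma t}),S_1+\sigma D_0,Z_0+\delta P(\e^{\sigma t})},\quad b=\delta'\ \text{if}\ \delta=0,\\
&\cH_{21}=\sn{S_0+\delta\hat P_{-\sigma},S_1+\sigma D_0,P(\e^{rt})},\quad p=z-r,\\
&\cH_{22}=\sn{D_0+S_0,D_1+S_1,P_0},\qquad \cH_{23}=\sn{D_0+S_0,D_1+S_1,Z_0}.
\end{align*}
By Theorem~\ref{t:equiv}, the only equivalences among these algebras occur within $\cH_{10}$ and within $\cH_{12}$. There $\beta$ and $g$ are taken modulo additive constants and the action \eqref{ad} of affine $Y$ and $T$.

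The remaining three-dimensional subalgebras are rows 2, 3 and~13 with $\dim\fn=2$, and row~1 with $\dim\fn=3$. Their equivalences are also given by Theorem~\ref{t:equiv}. Lemma~\ref{l:four} below shows that they have no invariant solutions.

\subsection{Infinite-dimensional subalgebras}

Call $\fs\subset\fg$ a subalgebra \emph{of Lie type} if it is defined by finitely many linear homogeneous equations in $f,g,\alpha,\beta$ and their derivatives, with coefficients analytic in $(t,y)$, whose solutions on each subrectangle form a subalgebra. Put
\[
\cS^\nu=\{S(\alpha)+\tfrac\nu2Z(\alpha''):\ \alpha\ \text{arbitrary}\},\qquad\nu\in\mathbb R.
\]
This is a subalgebra by \eqref{comm}.

\begin{thm}\label{t:inf}
On a smaller rectangle and after a shift, every subalgebra of Lie type has the form $\fs_0+\mathfrak m$, where $\mathfrak m$ is $0$, $\cP$, $\cZ$ or $\fr$. Here $\fs_0$ is either a finite-dimensional subalgebra or one of
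\[
\cD\oplus\fs_2,\qquad \fs_1\oplus\cS^\nu,\qquad \cD\oplus\cS^\nu,
\]
with finite-dimensional subalgebras $\fs_1\subset\ii_1$ and $\fs_2\subset\ii_2$.
\end{thm}

\begin{proof}
If $\cP\subset\fs$, then $\fs$ is the sum of $\cP$ and the subalgebra obtained by adding the equation $g=0$. The same applies to $\cZ$. We may thus assume that $\fs$ contains neither. Put $\jj_l=\fs\cap\ii_l$, and let $\mathbb K$ be the field of quotients of analytic functions of $t$.

First we show that $\jj_1\oplus\jj_2$ has finite codimension in $\fs$. Write the defining system as $\mathcal A(f,g)=\mathcal B(\alpha,\beta)$. For fixed $y$, the coefficient rows of $\mathcal A$ are vectors of a fixed length over $\mathbb K$. As $y$ varies, all these rows are spanned by those at finitely many points $y_1,\dots,y_N$. Suppose that $\alpha$ and $\beta$ vanish at these points together with all derivatives that occur in $\mathcal B$. Then $\mathcal A(f,g)$ vanishes on the lines $y=y_k$, hence identically. Such an element of $\fs$ lies in $\jj_1\oplus\jj_2$, which proves the claim.

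Next, $\jj_1$ is defined by linear ordinary differential equations, obtained by fixing $y$. The Euclidean algorithm in $\mathbb K[\p_t]$ reduces them to
\[
L_1f=0,\qquad L_2g=L_3f,
\]
where $L_1$ is monic or zero. The operator $L_2$ is monic, since $\cP\not\subset\fs$. Shrink $I$ to avoid the poles of the coefficients. If $L_1\ne0$, then $\jj_1$ is finite-dimensional.

If $L_1=0$, the finite-dimensional space $\jj_1\cap\cP$ is invariant under $\cD$. It is zero by Lemma~\ref{l:one}(a), because $[D_3,P_0]\notin\cP_2$. So $L_2=1$, and $\jj_1$ is the graph of a cocycle $\omega\colon\cD\to\cP$ given by the differential operator $L_3$. A shift makes $\omega(D_0)=\omega(D_1)=0$. If $k\geq2$ and $\omega(D_{k-1})=0$, then \eqref{coc} gives $\omega(D_k)=cP_0$ with $(k-1)c=-\frac12c$, so $c=0$. The operator kills all polynomials and is therefore zero. Thus $\jj_1=\cD$. For any element of $\fs$, with $\cP$-component $P(g)$, we now have $[\cD,P(g)]\subset\jj_1\cap\cP=0$. Hence $g=0$ and $\fs=\cD\oplus\jj_2$.

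The same argument applies to $\jj_2$, with the equation $(k-1)c=c$. Only $k=2$ allows $c\ne0$, and subtracting the cocycle $\frac\nu2Z(\alpha'')$ removes that term. So either $\jj_2$ is finite-dimensional, or after a shift $\jj_2=\cS^\nu$ and $\fs=\jj_1\oplus\cS^\nu$. If both $\jj_1$ and $\jj_2$ are finite-dimensional, so is $\fs$, by the first step.
\end{proof}

A \emph{megaideal} is a subspace preserved by all automorphisms of the algebra. Maltseva and Popovych \cite[Section~2]{MP} showed that $\fr$ is a megaideal of $\fg$ and left the question open for $\ii_1,\ii_2,\cP,\cZ$.

\begin{cor}
On a fixed rectangle, with analytic or with smooth parameter functions, $\ii_1$, $\ii_2$, $\cP$ and $\cZ$ are megaideals of $\fg$.
\end{cor}

\begin{proof}
Suppose that $\ii_1$ is a direct sum of two ideals. The two components of $D_0$ commute with $D_0$, so they lie in $\sn{D_0,P_0}$. One of them is $Q=aD_0+bP_0$ with $a\ne0$. This is the image of $aD_0$ under a shift, so $[Q,\ii_1]=\ii_1$. The ideal containing $Q$ is therefore all of $\ii_1$. Thus $\ii_1$ is perfect and indecomposable, and likewise $\ii_2$.

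For an automorphism $\varphi$ of $\fg$ we have $\ii_l=[\ii_l,\varphi\ii_1]\oplus[\ii_l,\varphi\ii_2]$. So each $\ii_l$ lies in $\varphi\ii_1$ or in $\varphi\ii_2$, and $\varphi$ permutes $\ii_1$ and $\ii_2$.

These two ideals are not isomorphic. The first contains the non-solvable algebra $\sn{D_0,D_1,D_2,P_0,P_1}$. By Table~\ref{tab}, a finite-dimensional non-solvable subalgebra of $\ii_2$ has dimension three. In the smooth setting one first restricts to an interval on which a parameter function of the image of $P_0$ has no zeros. This restriction and all further ones are faithful, since every nonzero ideal of the five-dimensional algebra contains $P_0$. Hence $\varphi\ii_l=\ii_l$.

Finally, $\fr$ is the largest abelian ideal. Indeed, if $Q$ lies in an abelian ideal, then $(\operatorname{ad}Q)^2=0$. The leading coefficients of this operator on $\cD$ and $\cS$ are $f^2$ and $\alpha^2$, so $Q\in\fr$. Therefore $\varphi$ preserves $\cP=\ii_1\cap\fr$ and $\cZ=\ii_2\cap\fr$.
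\end{proof}

\section{Similarity reductions and highly symmetric solutions}

Let $(u,v)$ be a solution of \eqref{blp} on a box in $(t,x,y)$-space. Its \emph{symmetry algebra} $\fh$ consists of the fields $Q=D(f)+P(g)+S(\alpha)+Z(\beta)$ tangent to its graph. Put $\xi=\frac12f'x+g$ and $\bar Q=f\p_t+\xi\p_x+\alpha\p_y$. Tangency means
\begin{align}
&\bar Qu+\tfrac12f'u+\tfrac14f''x+\tfrac12g'=0,\label{I1}\\
&\bar Qv+\alpha'v=\beta.\label{I2}
\end{align}
Differentiating \eqref{I1} in $y$ and \eqref{I2} in $x$ gives
\begin{equation}\label{I3}
\bar Q\rho+(\tfrac12f'+\alpha')\rho=0\qquad\text{for both }\rho=u_y\text{ and }\rho=v_x .
\end{equation}

Call the solution \emph{degenerate} if $u_y\equiv v_x\equiv0$. Then $v=v(y)$, and a shift gives $u=u(t,x)$, $v=0$. Every such pair solves \eqref{blp} and is invariant under all of $\cS$.

\subsection{A bound on the number of symmetries}

The following count of initial data is of a kind commonly used in group classification; see, for example, \cite{OBP}.

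\begin{lem}\label{l:four}
Every solution satisfies $\dim(\fh\cap\fr)\le1$. If $\rho=u_y$ or $\rho=v_x$ is nonzero at a point $(t_0,x_0,y_0)$, then $Q\in\fh$ is determined by $f(t_0),f'(t_0),g(t_0),\alpha(y_0)$, and so $\dim\fh\le4$. If $\dim\fh=4$, then $u_{xy}\equiv v_{xx}\equiv0$.
\end{lem}

\begin{proof}
For $f=\alpha=0$, equation \eqref{I1} reads $g'=-2u_xg$ and \eqref{I2} determines $\beta$. This proves the first claim.

Suppose that the four values vanish. On the line $x=x_0$, $y=y_0$, the terms with $\alpha$ drop out of \eqref{I1} and its $x$-derivative. These two equations express $f''$ and $g'$ linearly and homogeneously in $f,f',g$. Hence $f=g=0$. Now \eqref{I3} reads $(\alpha\rho)_y=0$, so $\alpha=0$. Then \eqref{I2} gives $\beta=0$.

Let $\dim\fh=4$. At any point where $\rho\neq0$ there is then a $Q\in\fh$ with $f=\xi=\alpha=0$ and $f'=1$. At that point \eqref{I3} gives $\frac12f'+\alpha'=0$. The $x$-derivative of \eqref{I3} is $\bar Q\rho_x+(f'+\alpha')\rho_x=0$, and it reduces to $\frac12\rho_x=0$. By analyticity $\rho_x\equiv0$.
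\end{proof}

\subsection{Reductions under subalgebras of dimension three and higher}

Let the solution be nondegenerate, with $\dim\fh\geq3$. There are two cases.

\begin{case}
$\fh\cap\fr\ne0$. A nonzero element $P(g)+Z(\beta)$ of $\fh$ has $g\neq0$ by \eqref{I2}, and \eqref{ad} allows us to take $g=1$. Then $u_x=0$ and $v_x=\beta(y)$. The first equation of \eqref{blp} becomes $u_{ty}=0$, so a shift gives $u=\phi(y)$. The second equation and another shift give
\[
u=\phi(y),\qquad v=\beta(y)\big(x+2t\phi(y)\big).
\]
If $\phi$ is constant, the first shift can be chosen so that $\phi=0$. Then $\beta\ne0$, and $Y'=\beta$ gives $u=0$, $v=x$.

Otherwise $Y=\phi$ gives $u=y$ and $v=\beta(y)(x+2ty)$, with a new $\beta$. The two equations \eqref{I3} now imply $\alpha\beta'=0$ for every symmetry. If $\beta$ were not constant, we would have $\alpha=0$. Then \eqref{I1} would give $f'=g'=0$, so that $\dim\fh\le2$. Hence $\beta$ is a constant.
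\end{case}

\begin{case}
$\fh\cap\fr=0$. By Lemma~\ref{l:four}, $\dim\fh$ is three or four. A four-dimensional real Lie algebra has a three-dimensional subalgebra, namely a Levi factor or, if it is solvable, a hyperplane containing its derived algebra. Up to equivalence the solution is therefore invariant under one of the algebras \eqref{list0}.

\begin{subcase}
Under $\cH_1$, $\cH_2$, $\cH_4$ and $\cH_5$. For $\cH_1$, the first two generators give $u_t=(xu)_x=0$. Equation \eqref{I1} for $D_2$ then reduces to $x=0$, which is impossible.

The other three algebras contain $S_0$. So $u_y=v_y=0$, and \eqref{blp} gives $v_{xxx}=0$. For $\cH_2$, the generator $S_1$ gives $v=0$. For $\cH_4$ we get $xv_x=2\delta$, and for $\cH_5$ we get $\delta v_x+v=0$. Since $v$ is a polynomial in $x$, each of these forces $v_x=0$. The solution is degenerate, so these algebras are excluded.
\end{subcase}

\begin{subcase}
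Under $\cH_6$ and $\cH_7$. Write both as $\sn{D_0+aZ_0,S_0,D_1+\kappa S_1}$ with $a(\kappa+1)=0$. Equations \eqref{I1} and \eqref{I2} give
\[
u=\frac Ax,\qquad v=at+B|x|^{-2\kappa}.
\]
Nondegeneracy requires $B\neq0$. The first equation of \eqref{blp} is $v_{xxx}=0$, so $\kappa=-\frac12$ or $\kappa=-1$. In the former case $a=0$, and the second equation gives $A=0$. This is again equivalent to $u=0$, $v=x$. In the latter case the second equation gives $a=2B(1+2A)$. A scaling of $y$ makes $B=1$.
\end{subcase}

\begin{subcase}
Under $\cH_8$. Here $u=A/(x+y)$ and $v=B/(x+y)$. The system \eqref{blp} reduces to
\[
A^2+A=2B,\qquad B(1-A)=0 .
\]
The nonzero solutions are $(A,B)=(-1,0)$ and $(A,B)=(1,1)$.
\end{subcase}

\begin{subcase}
Under $\cH_3$. The first generator shows that $u$ and $v$ depend only on $x$ and $\tau=t-y$. The second gives
\[
\tau u_\tau+\tfrac12(xu)_x=0,\qquad \tau v_\tau+\tfrac12xv_x+v=0.
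\]
Subtracting $2t$ times these equations from the conditions for the third generator, we obtain $\tau^2u_\tau=x/2$ and $(\tau^2v)_\tau=-\nu$. Hence
\[
u=\frac Ax-\frac x{2\tau},\qquad v=\frac{Bx^2}{\tau^2}-\frac\nu\tau .
\]
Both sides of the first equation of \eqref{blp} equal $x/\tau^3$. The second equation reduces to $\nu=2B(1+2A)$.
\end{subcase}
\end{case}

The cases combine into the following result.

\begin{thm}\label{t:sol}
The symmetry algebra of a solution of \eqref{blp} is infinite-dimensional if $u_y\equiv v_x\equiv0$, and has dimension at most four otherwise. The solutions with a four-dimensional symmetry algebra are, up to equivalence,
\begin{align}
&u=0,&&v=x;\label{s1}\\
&u=y,&&v=B(x+2ty).\label{s2}
\end{align}
The solutions with a three-dimensional symmetry algebra are, up to equivalence,
\begin{align}
&u=\frac Ax,&&v=x^2+2(1+2A)t;\label{s3}\\
&u=-\frac1{x+y},&&v=0;\label{s4}\\
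&u=\frac1{x+y},&&v=\frac1{x+y};\label{s5}\\
&u=\frac Ax-\frac x{2(t-y)},&&v=\frac{Bx^2}{(t-y)^2}-\frac{2B(1+2A)}{t-y}.\label{s6}
\end{align}
In these two lists the dimension is the largest one attained on a sub-box, and $A,B$ are arbitrary real constants. All listed solutions are pairwise inequivalent, including those with different values of the constants.
\end{thm}

\begin{proof}
The bound is Lemma~\ref{l:four}. The cases above show that a nondegenerate solution with $\dim\fh\ge3$ is equivalent to one of \eqref{s1}--\eqref{s6}. It remains to find the symmetry algebras of these solutions and to separate them.

By \eqref{I1} and \eqref{I2}, the solutions \eqref{s1} and \eqref{s2} are invariant under
\[
\sn{D_0,\ S_0,\ D_1-\tfrac12S_1,\ P_0+Z_0}\quad\text{and}\quad
\sn{D_0+2BZ_1,\ S_0-2P_1,\ D_1-\tfrac12S_1,\ P_0+BZ_0},
\]
respectively. So they have $\dim\fh=4$. Each of \eqref{s3}--\eqref{s6} has $u_{xy}\neq0$ or $v_{xx}\neq0$. By Lemma~\ref{l:four}, these have $\dim\fh=3$ on every box in their domains. The algebra $\fh$ is equivalent to $\cH_6$ or $\cH_7$ for \eqref{s3}, to $\cH_8$ for \eqref{s4} and \eqref{s5}, and to $\cH_3$ for \eqref{s6}. This separates these three groups of solutions.

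Under $G$, both $u_y$ and $v_x$ are multiplied by $\varepsilon/(\sqrt{T'}\,Y')$. Also $u_{xx}$ is multiplied by $\varepsilon(T')^{-3/2}$, and $\p_{\tilde x}=\varepsilon(T')^{-1/2}\p_x$. Hence the condition $u_y=0$ is invariant, and so are the functions
\[
J_1=\frac{v_x}{u_y},\qquad J_2=u_{xx}\Big(\frac\rho{\rho_x}\Big)^3,\quad\rho\in\{u_y,v_x\},
\]
wherever they are defined. The condition $u_y=0$ separates \eqref{s1} from \eqref{s2}. The invariant $J_1$ equals $B$, $0$, $1$ and $-4B$ for \eqref{s2}, \eqref{s4}, \eqref{s5} and \eqref{s6}, respectively. Finally, $J_2=2A$ for \eqref{s3} with $\rho=v_x$, and for \eqref{s6} with $\rho=u_y$.
\end{proof}

\begin{rem}
Each of \eqref{s1}--\eqref{s6} satisfies $v_{xxx}=0$ or $u_y=v_x$. Both constraints were studied in Ref.~\cite{MP}, so we do not claim the formulas themselves as new. The new statements are the sharp bound four and the completeness and irredundancy of the list. They imply that every other nondegenerate solution obtained from a two-dimensional subalgebra has exactly that subalgebra as its symmetry algebra.
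\end{rem}

\section{Conclusion}

The local classification of subalgebras of the BLP symmetry algebra, known in dimensions one and two \cite{MP} and attempted in dimension three \cite{Singh}, has been obtained in every finite dimension. The normal forms are in Table~\ref{tab} and their equivalences in Theorem~\ref{t:equiv}. The main step is Lemma~\ref{l:rigid}, which replaces the extension cocycle by two simple maps and one number. Infinite-dimensional subalgebras of Lie type reduce to the same table, and the four ideals asked about in Ref.~\cite{MP} are megaideals.

Apart from the solutions with $u_y=v_x=0$, reduction by any subalgebra of dimension three or more, finite or infinite, can produce only the solutions \eqref{s1}--\eqref{s6} and their images under point symmetries.

\end{document}
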